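\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
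\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{The integral Fock space and the cup product\\ of the parabolic Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki identified the rational cohomology of the parabolic Hilbert schemes of a smooth projective surface $X$ with a smooth divisor $D$, as a vector space, with the Fock space of a Heisenberg algebra. We strengthen this theorem for every complex pair $(X,D)$ and every parabolic length.

First, it has an integral form. The divided powers of the Heisenberg operators attached to $D$ decompose the integral Chow motive of a parabolic Hilbert scheme into products of a Hilbert scheme of $X$ and symmetric powers of $D$. The derived category has a semiorthogonal decomposition with the same pieces.

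Second, we determine the cup product on the Fock space. We give closed formulas for the action of all tautological classes in terms of operators of Dunkl type, and a residue formula which expresses the Heisenberg basis in tautological classes. This extends the theorems of Lehn and Li--Qin--Wang to the parabolic case.

\noindent
Keywords: parabolic Hilbert scheme, Heisenberg algebra, cup product, Dunkl operator.

\noindent
MSC: 14C05, 14C15, 17B69.
\end{abstract}

\section{Introduction}

\subsection{Preliminary}

\subsubsection{Parabolic Hilbert schemes and the aim of this paper}

Throughout, $X$ is a smooth complex projective surface and $D\subset X$ is a smooth divisor, possibly disconnected. For $v=ne_0+\sum_{\alpha=1}^{\ell}k_\alpha e_\alpha\in\ZZ_{\geq0}^{\ell+1}$, the parabolic Hilbert scheme $X^{[v]}=X^{[n;k_1,\ldots,k_\ell]}$ parametrizes the flags of ideals
\[
 I_0\supset I_1\supset\cdots\supset I_\ell\supset I_0(-D),\qquad
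 \length(\cO_X/I_0)=n,\quad \length(I_{\alpha-1}/I_\alpha)=k_\alpha .
\]
Mochizuki \cite{M} also allows negative parabolic weights. The resulting schemes and incidence varieties are isomorphic to those considered here \cite[\S2.2, \S5.1]{M}.

The main theorem of \cite{M} identifies $\bigoplus_vH^*(X^{[v]},\QQ)$ with a Fock space, extending the theorem of Nakajima \cite{Na} and Grojnowski \cite{Gr}. It does not describe the integral cohomology or the product. For $\ell=0$ the rational product was determined by Lehn \cite{L} and Li--Qin--Wang \cite{LQW}. For $\ell>0$ and a general surface, the other results known to us are additive and rational. They are the computation of the rational Chow motive by de Cataldo, Migliorini and Mochizuki \cite[Appendix]{dCM}, and the recent work of Gao \cite{Ga} on orbifold surfaces. We do the following, with no further hypothesis on $X$, $D$ or $v$.
\begin{itemize}
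\item We prove an integral form of Mochizuki's theorem, at the level of Chow motives.
\item We determine the ring $H^*(X^{[v]},\QQ)$ in terms of his Heisenberg operators.
\item We obtain the matching decomposition of the derived category.
\end{itemize}

\subsubsection{Some notation}

Put $\rho_0(v)=n$ and $|v|_+=\sum k_\alpha$. Let $Y_0=X$, and $Y_\alpha=D$ for $\alpha>0$. The universal flag $\cI_\bullet$ gives sheaves $\cK_0=\cO/\cI_0$ and $\cK_\alpha=\cI_{\alpha-1}/\cI_\alpha$ on $X^{[v]}\times Y_\alpha$. The support of a flag means the union of their supports. Their support cycles define the Hilbert--Chow morphism
\[
 \omega:X^{[v]}\longrightarrow X^{(v)}=X^{(n)}\times\prod_{\alpha>0}D^{(k_\alpha)} .
\]

Unless coefficients are displayed, $H^*$ is either integral singular cohomology or the integral Chow ring. We tensor it with $\QQ$ whenever Chern characters occur. All our operators come from correspondences, so they also act on $H^*(-\times T)$ for any smooth projective $T$. Identities of operators are asserted for all $T$, which we omit from the notation. In other words, they are identities of correspondences. The transpose of $\Gamma$ is $\Gamma^t$. A class and the operator of multiplication by it have the same name.

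The tautological classes of $X^{[v]}$ are the homogeneous components of
\[
 G_\alpha(a)=\pr_*\bigl(\ch(\cK_\alpha)\cdot\td(Y_\alpha)\cdot a\bigr),\qquad a\in H^*(Y_\alpha),\quad 0\leq\alpha\leq\ell .
\]
On the ordinary Hilbert scheme $X^{[n]}$ we write $G^X(a)$ for $G_0(a)$. The class $c_1(K_X)$ and its restriction to $D$ are both denoted by $K$.

\subsubsection{The Heisenberg operators}

Let $C_0=\{me_0\mid m\geq1\}$, and $C_\alpha=\{me_0+e_\alpha\mid m\geq0\}$ for $\alpha>0$. Put $C_+=\bigcup_{\alpha>0}C_\alpha$ and $C=C_0\cup C_+$, and let $Y_u=Y_\alpha$ for $u\in C_\alpha$. Consider the triples $(x,I_\bullet,I'_\bullet)\in Y_u\times X^{[v]}\times X^{[v+u]}$ such that $x$ is outside the support of $I_\bullet$ and the two flags agree away from $x$. The closure of this set is the incidence variety.

We write $\fq_u$ for this cycle regarded as a correspondence from $Y_u\times X^{[v]}$ to $X^{[v+u]}$. We write $\fq_{-u}$ for the same cycle regarded as a correspondence from $Y_u\times X^{[v+u]}$ to $X^{[v]}$. Put $\fq_{\pm u}(a)f=\fq_{\pm u}(a\times f)$. With $m=\rho_0(u)$, let $\mu(u)=(-1)^{m-1}m$ for $u\in C_0$ and $\mu(u)=(-1)^m$ for $u\in C_+$. In these conventions, the main theorem of \cite{M} reads as follows.

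\begin{thm}[Mochizuki]\label{thm:M}
On $\bigoplus_vH^*(X^{[v]},\QQ)$ we have $[\fq_{-u}(a),\fq_u(b)]=\mu(u)\int_{Y_u}ab$ for $u\in C$. Operators whose indices do not add up to zero supercommute. The resulting representation is the irreducible Fock representation.
\end{thm}

We also use the normalization $\fa_u=\fq_u$ and $\fa_{-u}=(-1)^{\rho_0(u)}\fq_{-u}$ for $u\in C$.

\subsection{The main results}

\subsubsection{The integral Fock space}

Let $\eta=(n,(\eta_u)_{u\in C_+})$ be a family of non-negative integers, almost all zero. Define
\[
 M_\eta=\prod_{u\in C_+}D^{(\eta_u)}\times X^{[n]},\qquad
 v(\eta)=ne_0+\sum\eta_u\,u,\qquad \|\eta\|=\sum\eta_u\,\rho_0(u).
\]
Let $M_\eta^\circ$ be the open set of $((E_u),I)$ such that the divisor $\sum E_u$ is reduced and disjoint from the support of $\cO/I$. To such a point we attach all the flags which have length $u$ at each point of $E_u$, for every $u$, and which equal the constant flag $I$ elsewhere. Let $\Gamma_\eta\subset M_\eta\times X^{[v(\eta)]}$ be the closure of the set of these pairs.

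\begin{thm}\label{thm:int}
The following hold for Chow correspondences with integer coefficients.
\begin{enumerate}
\item If $v(\eta)=v(\eta')=v$, then
\[
 \Gamma_{\eta'}^t\Gamma_\eta=(-1)^{\|\eta\|}\delta_{\eta\eta'}\id,\qquad
 \sum_{v(\eta)=v}(-1)^{\|\eta\|}\Gamma_\eta\Gamma_\eta^t=\id_{X^{[v]}} .
\]
Hence $\Gamma=\sum\Gamma_\eta$ is an isomorphism of integral Chow motives, with the Tate twists $\|\eta\|$. In particular
\[
 H^i(X^{[v]},\ZZ)\simeq\bigoplus_{v(\eta)=v}H^{i-2\|\eta\|}(M_\eta,\ZZ).
\]
\item For $u\in C_0$, the isomorphism $\Gamma$ turns $\fq_{\pm u}$ into Nakajima's correspondences on the factor $X^{[n]}$. For $u\in C_+$, it turns $\fa_u$ into the graph of the addition map $D\times D^{(\eta_u)}\to D^{(\eta_u+1)}$, and $\fa_{-u}$ into the same graph read in the opposite direction.
\end{enumerate}
\end{thm}

On $\bigoplus_rH^*(D^{(r)},\QQ)=\operatorname{Sym}H^*(D,\QQ)$, the last two correspondences are multiplication and contraction. So Theorem \ref{thm:int} and the Nakajima--Grojnowski theorem give back Theorem \ref{thm:M}, and $\Gamma_\eta$ is a product of divided powers of the $\fq_u$.

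\subsubsection{The tautological operators}

Let $P_{n,k}=X^{[n;1,\ldots,1]}$ be the scheme of complete flags with $k$ steps. Its sheaf $\cK_j$ $(1\leq j\leq k)$ is a line bundle $\cL_j$ on the graph of a morphism $x_j:P_{n,k}\to D$. Put $z_j=c_1(\cL_j)$.

For complete flags, an index $\eta$ consists of an integer $n$ and a tuple $m\in\ZZ_{\geq0}^k$, where $\eta_u=1$ exactly for $u=m_je_0+e_j$. We then write $\Gamma_m$ for $\Gamma_\eta$. By Theorem \ref{thm:int}, the rule $y^mf\mapsto\Gamma_m(f)$ gives an identification
\[
 \FF_k:=\bigoplus_nH^*(D^k\times X^{[n]})[y_1,\ldots,y_k]=\bigoplus_nH^*(P_{n,k}).
\]
It is linear over $H^*(D^k)$. We denote the projections of $D^k$ by $x_j$ as well. The group $\fS_k$ acts on $\FF_k$ by permuting the $y_j$ and the factors of $D^k$ simultaneously. Its transpositions are denoted by $s_{ij}$.

For arbitrary $v$, put $n=\rho_0(v)$ and $k=|v|_+$. Cut $\{1,\ldots,k\}$ into consecutive blocks $J_\alpha$ of sizes $k_\alpha$, and let $\fS_v\subset\fS_k$ be the subgroup preserving each block. The forgetful morphism $\pi:P_{n,k}\to X^{[v]}$ satisfies the following (Lemma \ref{lem:pi}), where $u_j=m_je_0+e_\alpha$ for $j\in J_\alpha$:
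\begin{equation}\label{eq:pi}
 \pi_*\bigl(y^m(b_1\times\cdots\times b_k\times f)\bigr)=\fq_{u_1}(b_1)\cdots\fq_{u_k}(b_k)f,\qquad
 \pi^*\pi_*=\sum_{\sigma\in\fS_v}\sigma .
\end{equation}
By Grothendieck--Riemann--Roch we also have
\begin{equation}\label{eq:piG}
 \pi^*G_0(a)=G_0(a),\qquad \pi^*G_\alpha(b)=\sum_{j\in J_\alpha}x_j^*b\cdot e^{z_j}\quad(\alpha>0).
\end{equation}
By the projection formula, the action of all tautological classes on all Heisenberg monomials is therefore known once we know the operators $z_j$ and $G_0(a)$ on $\FF_k$.

To describe them, let $\Delta_{ij}$ be the divisor $x_i=x_j$ in $D^k$. For $r\neq0$, pull back the cycle $\fa_{re_0}$ on $X\times X^{[n]}\times X^{[n+r]}$ by $x_j:D^k\to X$. The result acts relatively to $D^k$ and gives an operator
\[
 \fp_r^{(j)}:H^*(D^k\times X^{[n]})\longrightarrow H^*(D^k\times X^{[n+r]}).
\]
For $r>0$, the operator $y_j^{-r}$ lowers the exponent of $y_j$ by $r$, and kills a monomial if this is impossible. Let $\theta_{ij}$ act only on the variables $y_i,y_j$, by
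\[
 \theta_{ij}(y_i^ay_j^b)=\sum_{c=0}^{b-1}y_i^cy_j^{a+b-c}.
\]
For $i\leq h\leq k$, define
\[
 L_i=x_i^*K\cdot y_i\frac{\partial}{\partial y_i}+\sum_{r\neq0}\fp_r^{(i)}y_i^{-r},\qquad
 \xi_{i,h}=L_i-\sum_{j\leq h,\ j\neq i}\Delta_{ij}\theta_{ij}.
\]
Our main result is the following.

\begin{thm}\label{thm:op}
On $\FF_k$ we have
\begin{align}
 z_i&=\xi_{i,k}-\sum_{j<i}\Delta_{ij}s_{ij},\label{eq:z}\\
 G_0(a)&=G^X(a)+\sum_{j=1}^k\sum_{r\geq1}y_j^r\cdot x_j^*a\cdot\exp(\xi_{j,j})\cdot y_j^{-r}.\label{eq:G}
\end{align}
Here $G^X(a)$ acts on the coefficients through the factor $X^{[n]}$. The equality $(\ref{eq:z})$ holds with integer coefficients.
\end{thm}

The operator $G^X(a)$ on rational cohomology is determined in terms of Nakajima's operators in \cite{L,LQW}. Closed formulas for it are given by Li--Shi \cite{LS} and Mozgovoy \cite{Moz}.

We record the analogues of two formulas of Lehn. Fix $0\leq\alpha\leq\ell$ and put $\fd_\alpha=c_1(\pr_*(\cO/\cI_\alpha))$. Let $\fd^X$ be the corresponding operator of Lehn on the factor $X^{[n]}$. For $u=me_0+e_\beta\in C_+$, let $\lambda(u)=m+1$ if $\beta\leq\alpha$, and $\lambda(u)=m$ otherwise. Let $\lambda(u,u',\ldots)$ be the minimum of $\lambda(u),\lambda(u'),\ldots$. Write $u\sim u'$ if both lie in the same $C_\beta$ with $\beta>0$. A product of operators followed by $[b]$ is evaluated on the push-forward of $b\in H^*(D)$ under the diagonal map from $D$ to the product of the corresponding varieties $Y$.

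\begin{cor}\label{cor:d}
On $\bigoplus_vH^*(X^{[v]},\QQ)$ we have
\begin{align*}
 \fd_\alpha=\fd^X&+\sum_{u\in C_+}\binom{\lambda(u)}{2}\fa_u\fa_{-u}[K]
 +\sum_{u\sim u',\ u\neq u'}\lambda(u,u')\,\fa_{u'}\fa_{u-u'}\fa_{-u}[1]\\
 &-\frac12\sum_{\substack{u_1\sim u_1',\ u_2\sim u_2'\\ u_1+u_2=u_1'+u_2'}}
 \lambda(u_1,u_2,u_1',u_2')\,\fa_{u_1'}\fa_{u_2'}\fa_{-u_2}\fa_{-u_1}[1].
\end{align*}
\end{cor}

\begin{cor}\label{cor:c}
Let $\cN$ be a line bundle on $X$. Let $\cN^{[n,k]}$ be the vector bundle $\pr_*(\cN\otimes\cO/\cI_k)$ on $P_{n,k}$, and put $\cN^{[n]}=\cN^{[n,0]}$. In rational cohomology, the total Chern classes satisfy
\[
 \sum_nc(\cN^{[n,k]})=\prod_{j=1}^k\frac{x_j^*c(\cN)-\sum_{i<j}\Delta_{ij}}{1+y_j}\cdot\sum_nc(\cN^{[n]}).
\]
\end{cor}

\subsubsection{The cup product}

We next go in the opposite direction, from the Heisenberg basis to the tautological classes. For $m\in\ZZ_{\geq0}^k$, let $\overline\Theta=\{(j,h)\mid1\leq j\leq k,\ 0\leq h\leq m_j\}$, and let $\Theta$ be the subset with $h\geq1$. Order $\overline\Theta$ by declaring $(j,h)\prec(j',h')$ if $h>h'$, or if $h=h'$ and $j<j'$.

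For $s=(j,h)$ put $x_s=x_j$. If $h=0$, put $t_s=z_j$. If $h\geq1$, let $t_s$ be an indeterminate and put $s^+=(j,h-1)$. Let $\cL_s$ be a formal line bundle with first Chern class $t_s$. Put $O_{ss'}=(x_s,x_{s'})^*(1-\cO(-\Delta))$ in $K$-theory, where $\Delta$ is the diagonal of $D^2$. For $s\in\Theta$, define a $K$-class of rank one by
\[
 F_s=(\id,x_s)^*\cI_0+\bigl(1-x_s^*\cO(-D)\bigr)\sum_{s'\in\Theta,\ s'\succ s}\cL_{s'}O_{ss'}
 -\sum_{s'\in\overline\Theta,\ s\prec s'\prec s^+}\cL_{s'}O_{ss'} .
\]
Put $\chi(F,t)=\sum_i(-1)^ic_i(F)t^{\rank F-i}$. The symbol $\Res_t$ means the coefficient of $t^{-1}$ in the expansion at $t=\infty$. The symbol $\Res$ means that we apply all the $\Res_{t_s}$ $(s\in\Theta)$, beginning with the smallest $s$.

By \cite{LQW}, the components of the $G^X(a)$ generate $H^*(X^{[n]},\QQ)$. So every element of $H^*(D^k\times X^{[n]},\QQ)$ is a polynomial $f(G^X(a))$ in these components, for various homogeneous $a$, with coefficients in $H^*(D^k,\QQ)$.

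\begin{thm}\label{thm:ring}
\begin{enumerate}
\item In $H^*(P_{n+\sum m_j,k},\QQ)$ we have
\begin{equation}\label{eq:res}
 y^mf\bigl(G^X(a)\bigr)=\Res\left[f\Bigl(G_0(a)-\sum_{s\in\Theta}x_s^*a\cdot e^{t_s}\Bigr)
 \prod_{s\in\Theta}\frac{\chi(F_s,\,t_s+x_s^*K)}{t_{s^+}-t_s-x_s^*K}\right].
\end{equation}
The right hand side is a polynomial in the $z_j$ and the components of the $G_0(a)$, with coefficients in $H^*(D^k,\QQ)$.
\item For every $v$, the tautological classes generate the ring $H^*(X^{[v]},\QQ)$.
\end{enumerate}
\end{thm}

These formulas compute every cup product. Substituting (\ref{eq:z}) and (\ref{eq:G}) into (\ref{eq:res}) gives the operator of multiplication by an arbitrary rational cohomology class $F$ in $\FF_k$. By (\ref{eq:pi}), any two Heisenberg monomials on $X^{[v]}$ have the form $\pi_*F$ and $\pi_*F'$, and
\[
 \pi_*F\cdot\pi_*F'=\sum_{\sigma\in\fS_v}\pi_*(F\cdot\sigma F').
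\]
In particular, the ring $H^*(X^{[v]},\QQ)$ depends only on $v$, the ring homomorphism $H^*(X,\QQ)\to H^*(D,\QQ)$, the two integration maps and the class $K$.

If $H^*(X,\ZZ)$ is torsion free, then so is each $H^*(M_\eta,\ZZ)$, by Totaro \cite{Tt} and Macdonald \cite{Mac}. The integral cohomology ring of $X^{[v]}$ is then the lattice of Theorem \ref{thm:int} inside this rational ring.

\subsubsection{The derived category}

\begin{thm}\label{thm:sod}
The bounded derived category $D^b(X^{[v]})$ has a semiorthogonal decomposition with one component equivalent to $D^b(M_\eta)$ for each $\eta$ such that $v(\eta)=v$.
\end{thm}

We deduce this from the Quot formula of Toda \cite{Td}.

\begin{rem}
{\rm For a line in the affine plane, the $P_{n,k}$ are the parabolic flag Hilbert schemes of Carlsson--Gorsky--Mellit \cite{CGM}. They describe the localized equivariant $K$-theory by means of Hecke operators, forgetful maps and a rotation. Ion--Wu \cite{IW} relate that representation to limits of Cherednik operators; see also \cite{OB}. Section \ref{sec:op} follows this pattern, but uses no torus action.

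The operator $L_i$ is a version of the Lax operator of Nazarov--Sklyanin \cite{NS}, or of the Dunkl operator at infinity of Sergeev--Veselov \cite{SV}. For its relation to nested Hilbert schemes and Hecke correspondences of the plane, see \cite{MiM,Mi}. When $k=1$, the variable $y_1$ plays the role of the translation operator of Li--Qin \cite{LQ}. Computing correspondences by projectivizations and residues is a method of Ellingsrud--Str\o mme \cite{ES}, Negu\c{t} \cite{Ne} and Jiang \cite{J}. The use of semismallness comes from \cite{dCM}.}
\end{rem}

\begin{rem}
{\rm We do not treat singular divisors or sheaves of higher rank. When $H^*(X,\ZZ)$ has torsion, we obtain the integral decomposition and the integral action of the $z_j$, but not all integral products.}
\end{rem}

\section{Preliminary}

\subsection{The punctual schemes}

Let $X^{[v]}_x\subset X^{[v]}$ be the locus of flags supported at $x$. For $u\in C$, put $Z_u=\{(x,I_\bullet)\mid I_\bullet\in X^{[u]}_x\}\subset Y_u\times X^{[u]}$. We use three facts from \cite[\S2.1, \S3.3, \S3.4, \S4.4]{M} and \cite{ES}. Here $n=\rho_0(v)$ and $k=|v|_+$.
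\begin{description}
\item[(F1)] $X^{[v]}$ is smooth and projective of pure dimension $2n+k$.
\item[(F2)] If $k=0$ and $n>0$, then $X^{[v]}_x$ is irreducible of dimension $n-1$. If $k>0$ and $x\in D$, then $\dim X^{[v]}_x\leq n$. For $k=1$ it is irreducible of dimension $n$.
\item[(F3)] For $u\in C$, the intersection number of $X^{[u]}_x$ with the image of $Z_u$ is $\mu(u)$. Thus $Z_u^tZ_u=\mu(u)\id_{Y_u}$.
\end{description}

Suppose that $U_1,\ldots,U_r\subset X$ are disjoint analytic open sets. A flag is determined by its germs. Hence the flags supported in $\bigcup U_i$ form an open subset of $X^{[v]}$ isomorphic to $\coprod_{v=\sum v_i}\prod_iU_i^{[v_i]}$. We refer to this as factorization.

\subsection{Balanced correspondences}

Let $M$ and $M'$ be smooth, projective and of pure dimension, with morphisms to a projective variety $B$. A \emph{balanced correspondence} is an element of $CH_d(M\times_BM')$, where $2d=\dim M+\dim M'$. The refined intersection product \cite{F} defines a composition of balanced correspondences, which is again balanced. It agrees with convolution in Borel--Moore homology. In particular it can be computed on analytic open subsets of the two outer factors, it respects products, and it acts on the homology of the fibers over $B$ (see \cite[\S2.7]{CG}).

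We call $M\to B$ \emph{standard} if the following two conditions hold.
\begin{itemize}
\item $M=E\times X^{[v]}$, where $E$ is a product, possibly empty, of copies of $X$ and symmetric powers of $D$.
\item The morphism is $\id_E\times\omega$ followed by a finite morphism.
\end{itemize}
The points given by $E$ and by the $\cK_\alpha$ $(\alpha>0)$, listed with multiplicity, are called the marked points. Let $M^\circ$ be the open set where the marked points are distinct and those coming from $E$ avoid the support of $\cK_0$.

\begin{lem}\label{lem:bal}
If $M$ and $M'$ are standard over $B$, then $\dim(M\times_BM')\leq d$, and the complement of $M^\circ\times_BM'^\circ$ has dimension less than $d$. Hence a balanced correspondence is a well defined cycle, and it is determined by its restriction to $M^\circ\times M'^\circ$.
\end{lem}
\pf
Let $Z\subset M$ be closed and irreducible, with image $\overline Z\subset E\times X^{(v)}$. Put $n=\rho_0(v)$ and $k=|v|_+$. Suppose that the general flag in $Z$ has $a$ support points at which all the $\cK_\alpha$ $(\alpha>0)$ vanish. Factorization and (F2) give $\dim Z\leq\dim\overline Z+n-a$.

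A general point of $\overline Z$ is determined, up to finitely many choices, by a point of $E\times X^a\times D^k$. So $\dim\overline Z\leq\dim E+2a+k$. If $Z$ misses $M^\circ$, two of the points coincide and this inequality is strict. Therefore
\[
 2\dim Z-\dim\overline Z\leq\dim\overline Z+2n-2a\leq\dim M,
\]
with strict inequality if $Z\cap M^\circ=\emptyset$. In particular $M^\circ$ is dense.

Now let $W\subset M\times_BM'$ be closed and irreducible, with images $Z$ and $Z'$. Its image in $B$ has dimension $b=\dim\overline Z=\dim\overline{Z'}$, and $\dim W\leq\dim Z+\dim Z'-b$. Adding the inequalities for $Z$ and $Z'$ proves the lemma.
\qed

\subsection{Two Quot schemes}

Put $P'=X^{[n;k_1,\ldots,k_{\ell-1}]}$, and consider $\cF=\cI_{\ell-1}/\cI_0(-D)$ on $P'\times D$. It is the kernel of the surjection $\cI_0|_D\to\cI_0/\cI_{\ell-1}$ of $P'$-flat sheaves, so it is flat over $P'$. Since $D$ is a smooth curve, there is a locally free resolution
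\begin{equation}\label{eq:resol}
 0\longrightarrow W\stackrel{\psi}{\longrightarrow}V\longrightarrow\cF\longrightarrow0,\qquad \rank W=r,\quad\rank V=r+1,
\end{equation}
which stays exact under base change on $P'$. Let $\Quot(-,j)$ denote the relative Quot scheme over $P'$ of quotients of length $j$.

\begin{lem}\label{lem:quot}
There are isomorphisms over $P'$
\[
 \Quot(\cF,j)\simeq X^{[n;k_1,\ldots,k_{\ell-1},j]},\qquad
 \Quot\bigl(\cExt^1(\cF,\cO),j\bigr)\simeq X^{[n-j;j,k_1,\ldots,k_{\ell-1}]} .
\]
The maps to $P'$ forget the last ideal and the first ideal, respectively. The second scheme is empty if $j>n$. Its universal quotient $Q$ satisfies $\cExt^1(Q,\cO)\simeq\cK_1(-D)$.
\end{lem}
\pf
The first isomorphism is the definition of a flag. For the second, work over a $P'$-scheme $U$. The functor $Q\mapsto Q'=\cExt^1(Q,\cO)$ is a duality on flat families of sheaves of length $j$ on $D$, and it commutes with base change. The derived dual $\cF_U^\vee[1]$ lies in degrees $-1$ and $0$. Hence
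\[
 \Hom(Q',\cF_U)=\Hom(\cF_U^\vee[1],Q)=\Hom\bigl(\cExt^1(\cF_U,\cO),Q\bigr).
\]
On a fiber this is duality for torsion sheaves on $D$. So surjections on the right correspond to fiberwise injections on the left.

Given such an injection, let $J\subset\cI_{\ell-1}$ be the inverse image of $Q'$. The map $Q'\to\cF_U\to\cO_{U\times D}$ vanishes, because $Q'$ is locally killed by a non-zero-divisor. Thus $J\subset\cO(-D)$. Since $J$ is flat and injects into $\cO$ on each fiber, $I_{-1}=J(D)$ is a flat family of ideals of colength $n-j$. We obtain the flag $I_{-1}\supset\cI_0\supset\cdots\supset\cI_{\ell-1}\supset I_{-1}(-D)$. Conversely, such a flag gives $Q'=(I_{-1}/\cI_0)(-D)\subset\cF_U$.
\qed

\section{The incidence varieties and their divided powers}

\subsection{Proof of Theorem \ref{thm:int}}

Put $v=v(\eta)$. Addition of cycles makes $M_\eta$ standard over $X^{(v)}$. Near a point of $M_\eta^\circ$, factorization identifies $\Gamma_\eta$ with a product. There is one factor $Z_u$ for each point of each $E_u$, and the remaining factor is the diagonal of the Hilbert scheme. In the same way, $\fq_u$ is the product of $Z_u$ and a diagonal wherever $x$ is outside the support of the flag. By (F2), both $\Gamma_\eta$ and $\fq_u$ are balanced.

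\medskip
\noindent{\bf Orthogonality.}
Suppose that a point of $M_\eta^\circ$ and a point of $M_{\eta'}^\circ$ have the same image in $X^{(v)}$. This image determines the marked points and the lengths at them. So $\eta=\eta'$ and the divisors $E_u$ agree. Near such a pair, $\Gamma_\eta^t\Gamma_\eta$ is the product of a diagonal and of the cycles $Z_u^tZ_u$. By (F3) it is $(-1)^{\|\eta\|}$ times the diagonal. Lemma \ref{lem:bal} gives the first equality in (1).

\medskip
\noindent{\bf Completeness.}
Put $e=\id-\sum(-1)^{\|\eta\|}\Gamma_\eta\Gamma_\eta^t$. It is balanced, and $e\Gamma_\eta=0$ for all $\eta$.

Consider the open part of $X^{(v)}$ where the marked points are distinct. Stratify it by the unordered list $u_1,\ldots,u_p\in C$ of the lengths at the support points, and let $\Sigma$ run over the connected components of the strata. Over $\Sigma$ the morphism $\omega$ is locally trivial, with fiber $F=\prod_iX^{[u_i]}_{x_i}$. By (F2), $F$ is irreducible and $2\dim F+\dim\Sigma=\dim X^{[v]}$. Lemma \ref{lem:bal} therefore gives
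\[
 e=\sum_\Sigma c_\Sigma\,\bigl[\,\overline{\omega^{-1}(\Sigma)\times_\Sigma\omega^{-1}(\Sigma)}\,\bigr],\qquad c_\Sigma\in\ZZ .
\]
Assume $e\neq0$, and choose $\Sigma$ of maximal dimension with $c_\Sigma\neq0$. Over a neighborhood of a general point of $\Sigma$, no other term contributes. Let $F$ be the fiber over this point. By factorization and (F3),
\[
 e[F]=c_\Sigma\prod_i\mu(u_i)\cdot[F]\neq0\quad\mbox{in }H_*(F,\ZZ).
\]
Let $\eta$ count those $u_i$ which lie in $C_+$. Let $F'\subset M_\eta^\circ$ consist of the corresponding fixed divisors together with the product of the punctual Hilbert schemes at the other points. The local description of $\Gamma_\eta$ gives $[F]=\Gamma_\eta[F']$. Hence $e[F]=0$, a contradiction. This proves (1).

\medskip
\noindent{\bf The operators.}
For $u\in C$, let $A_u$ be the correspondence from $Y_u\times\coprod M_\eta$ to $\coprod M_\eta$ named in (2). It is Nakajima's cycle if $u\in C_0$, and the graph of addition if $u\in C_+$. The correspondences $\fq_u\circ(\id\times\Gamma_\eta)$ and $\Gamma\circ A_u$ from the standard variety $Y_u\times M_\eta$ to $X^{[v+u]}$ are balanced. Near a point of $(Y_u\times M_\eta)^\circ$, both are the product $Z_u\times\Gamma_\eta$. So they are equal by Lemma \ref{lem:bal}.

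Now transpose this equality and use $\Gamma^{-1}=\sum(-1)^{\|\eta\|}\Gamma_\eta^t$. The correspondence $A_u$ preserves $\|\eta\|$ if $u\in C_0$, and raises it by $\rho_0(u)$ if $u\in C_+$. This gives the assertions about $\fq_{-u}$ and $\fa_{-u}$.
\qed

\subsection{The forgetful morphisms}

Let $p:P_{n,k}\to P_{n,k-1}\times D$ forget $I_k$ and remember $x_k$. We identify $\bigoplus_nH^*(P_{n,k-1}\times D)$ with the polynomials in $\FF_k$ which do not involve $y_k$.

\begin{lem}\label{lem:pi}
The map $p^*$ is the inclusion of these polynomials into $\FF_k$. The equalities $(\ref{eq:pi})$ hold, and $\pi_*\pi^*=|\fS_v|$.
\end{lem}
\pf
The morphism $p$ is an isomorphism where $x_k$ is outside the support of the shorter flag. Hence $p^*\circ(\Gamma_m\times\id_D)$ and $\Gamma_{(m,0)}$ agree over $(D^k\times X^{[n]})^\circ$.

Where the marked points are distinct, refining a flag to a complete flag amounts to ordering the points of each block. So there $\pi$ is an \'etale covering with group $\fS_v$. This gives $\pi_*\pi^*=|\fS_v|$. It also shows that the equalities
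\[
 \pi_*\Gamma_m=\fq_{u_1}\cdots\fq_{u_k},\qquad \pi^*\pi_*\Gamma_m=\sum_{\sigma\in\fS_v}\Gamma_{\sigma m}\circ\sigma
\]
hold over $(D^k\times X^{[n]})^\circ$. All these correspondences are balanced, so Lemma \ref{lem:bal} applies.
\qed

\section{The tautological operators}\label{sec:op}

\subsection{The transpositions}

For $1\leq i<k$, let $\pi_i:P=P_{n,k}\to P^{(i)}$ forget $I_i$, and put $s_i=s_{i,i+1}$. By Lemma \ref{lem:pi} we have $s_i=\pi_i^*\pi_{i*}-1$. Thus $s_i$ commutes with the classes pulled back from $P^{(i)}$. These include $G_0(a)$, $z_i+z_{i+1}$, and $z_j$ for $j\neq i,i+1$. The next relation is familiar for flags of torsion sheaves on a curve \cite{MM}.

\begin{lem}\label{lem:hecke}
We have $z_{i+1}=s_iz_is_i-\Delta_{i,i+1}s_i$.
\end{lem}
\pf
Let $\mathcal V$ be the direct image of $\cI_{i-1}/\cI_{i+1}$ on $P^{(i)}$. Let $\mathcal A$ be the direct image of the structure sheaf of its support divisor in $P^{(i)}\times D$. Both have rank two, and $\mathcal V$ is an $\mathcal A$-module.

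The scheme $P$ parametrizes the line quotients $\mathcal V\to\cL_i$ whose kernel $\cL_{i+1}$ is an $\mathcal A$-submodule. So $\iota:P\to\PP(\mathcal V)$ is the zero scheme of a section of $\cHom((\mathcal A/\cO)\otimes\cL_{i+1},\cL_i)$. It is a divisor by (F1). On $P$ we have $\mathcal A/\cO\simeq\det\mathcal A\simeq\cO(-\Delta_{i,i+1})$. Hence
\[
 \iota^*\iota_*=z_i-z_{i+1}+\Delta_{i,i+1}.
\]
Let $\partial$ be push-forward followed by pull-back for the $\PP^1$-bundle $\PP(\mathcal V)\to P^{(i)}$. Evaluation on the basis $1,z_i$ shows that $\partial z_i-z_{i+1}\partial=1$ as operators. Since $1+s_i=\iota^*\partial\iota_*$, we obtain
\[
 (1+s_i)z_i-z_{i+1}(1+s_i)=z_i-z_{i+1}+\Delta_{i,i+1}.
\]
Thus $s_iz_i-z_{i+1}s_i=\Delta_{i,i+1}$. Multiply on the right by $s_i$.
\qed

\subsection{The rotation}

Let $n,k\geq1$. Put $S=P_{n,k-1}\times D$ and $\cF=\cI_{k-1}/\cI_0(-D)$, with the resolution (\ref{eq:resol}). We have morphisms
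\[
 P_{n-1,k}\stackrel{q}{\longrightarrow}S\stackrel{p}{\longleftarrow}P_{n,k},
\]
where $q$ forgets $I_0$ and remembers $x_1$. Lemma \ref{lem:quot} with $j=1$ describes them as follows. The scheme $P_{n,k}$ parametrizes the line quotients $V\to\cL_k$ which kill $\psi(W)$. The scheme $P_{n-1,k}$ parametrizes the lines $\Lambda\subset W$ killed by $\psi$. The last assertion of that lemma gives $\Lambda\otimes x_1^*K_D^{-1}\simeq\cL_1\otimes x_1^*\cO(-D)$. By adjunction,
\[
 c_1(\Lambda)=z_1+x_1^*K .
\]

Put $\Phi=P_{n-1,k}\times_SP_{n,k}$. Both factors are standard over $X^{(n)}\times D^k$, so $\dim\Phi\leq2n+k-1$ by Lemma \ref{lem:bal}. Let $\PP(V)$ be the bundle of line quotients of $V$, and let $\PP'(W)$ be the bundle of lines in $W$. The map $\psi$ exhibits $\Phi$ as a zero scheme in two ways:
\begin{description}
\item[(a)] in $P_{n-1,k}\times_S\PP(V)$, for a section of $\cHom(W/\Lambda,\cL_k)$;
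\item[(b)] in $\PP'(W)\times_SP_{n,k}$, for a section of $\cHom(\Lambda,V')$, where $V'=\ker(V\to\cL_k)$.
\end{description}
In both cases the ambient scheme is smooth and the expected dimension is $2n+k-1$. So both sections are regular, and $\varphi=[\Phi]$ is a balanced correspondence from $P_{n-1,k}$ to $P_{n,k}$. It is linear over $H^*(S)$. In particular
\begin{equation}\label{eq:lin}
 z_j\varphi=\varphi z_{j+1}\quad(j<k),\qquad
 G_0(a)\varphi=\varphi\bigl(G_0(a)+x_1^*a\cdot e^{z_1}\bigr).
\end{equation}

\begin{lem}\label{lem:phi}
We have
\begin{equation}\label{eq:excess}
 p^*q_*=z_k\varphi-\varphi(z_1+x_1^*K).
\end{equation}
For a polynomial $g(t)$ with coefficients in $H^*(S)$, we have
\begin{equation}\label{eq:onestep}
 \varphi\bigl(g(z_1)\bigr)=\Res_t\frac{g(t)\,\chi(\cF,t+x_k^*K)}{z_k-t-x_k^*K}.
\end{equation}
\end{lem}
\pf
By (F1), the embedding $P_{n,k}\subset\PP(V)$ is regular with normal bundle $\cHom(W,\cL_k)$. The correspondence $p^*q_*$ is the refined pull-back of $[P_{n-1,k}\times_S\PP(V)]$ under this embedding. By (a), the excess bundle is $\cHom(\Lambda,\cL_k)$. The excess intersection formula \cite[Theorem 6.3]{F} gives (\ref{eq:excess}).

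Put $\zeta=c_1(\Lambda)$. By (b), the class of $\Phi$ is $(-1)^r\chi(V',\zeta)$. The push-forward of a polynomial $h(\zeta)$ along $\PP'(W)$ is $(-1)^{r-1}\Res_\zeta\bigl(h(\zeta)/\chi(W,\zeta)\bigr)$. Since $V'-W=\cF-\cL_k$, we get
\[
 \varphi\bigl(h(\zeta)\bigr)=\Res_\zeta\frac{h(\zeta)\chi(\cF,\zeta)}{z_k-\zeta}.
\]
The substitution $\zeta=t+x_k^*K$ gives (\ref{eq:onestep}).
\qed

Let $\tau\in\fS_k$ be the cycle with $\tau(1)=k$ and $\tau(j)=j-1$ for $j>1$.

\begin{lem}\label{lem:rot}
On $\FF_k$ we have $\varphi=y_k\tau$.
\end{lem}
\pf
We must compare the balanced correspondences $\varphi\circ\Gamma_m$ and $\Gamma_{(m_2,\ldots,m_k,m_1+1)}\circ\tau$. By Lemma \ref{lem:bal}, we may work where $x_1,\ldots,x_k$ are distinct and avoid the remaining subscheme. There $\Phi$ factorizes, and it is the diagonal at every support point other than $x_1$. So we may assume that $k=1$ and that everything is supported at $x_1$. The claim becomes $\varphi\circ Z_u=Z_{u+e_0}$, where $u=m_1e_0+e_1$.

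By (F2), the left hand side is a multiple of $Z_{u+e_0}$ over each component of $D$. We compute the multiplicity over the open subset of $S$ where $\cF$ has at most two generators. This subset meets the image of $Z_u$, since a curvilinear ideal has two generators. Locally on it we may take $r=1$ in (\ref{eq:resol}). Then $q$ is the embedding of the smooth locus $\psi=0$ of codimension two, $p$ is its blow-up, and $\Phi$ is the exceptional divisor. Thus $\varphi$ is pull-back along a $\PP^1$-bundle followed by a closed embedding. Hence the multiplicity is one.
\qed

\subsection{The case $k=1$}

We prove $z=L$ on $\FF_1$, omitting the index $1$. Let $f\in H^*(D\times X^{[n]})$. We first show that
\begin{equation}\label{eq:qpush}
 q_*(y^af)=\fp_{a+1}f .
\end{equation}
The morphism $q$ is generically injective on $\Gamma_a$, because a punctual curvilinear scheme of length $a+1$ has exactly one subscheme of length $a$. The image is the closure of the part of Nakajima's cycle $\fq_{(a+1)e_0}$ where $x$ lies in $D$ and outside the smaller subscheme.

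By factorization and translations in a chart around $x$, the projection of Nakajima's cycle to $X$ is, locally on the cycle, the projection of a product. This description respects the locus where $x$ is outside the smaller subscheme. Hence the pull-back of the cycle to $D$ is exactly the above closure, with multiplicity one. This proves (\ref{eq:qpush}).

By (\ref{eq:excess}), (\ref{eq:qpush}) and Lemmas \ref{lem:pi} and \ref{lem:rot},
\[
 (zy-yz)(y^af)=Ky^{a+1}f+\fp_{a+1}f .
\]
The operator $L$ satisfies the same equality by its definition. So $A=z-L$ commutes with $y$.

Let $A_{ba}$ be the matrix entry of $A$ from $y^a$ to $y^b$. It is a correspondence. Theorem \ref{thm:int} gives $z_{ba}=(-1)^b\Gamma_b^tz\Gamma_a$, and we have $\fp_r^t=(-1)^r\fp_{-r}$. Therefore
\[
 A_{ba}^t=(-1)^{a+b}A_{ab}.
\]
Since $A$ commutes with $y$, we have $A_{0a}=0$ for $a>0$. By transposition, $A_{a0}=0$ for $a>0$.

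Finally, $A_{00}=p_*zp^*$ is multiplication by the divisor class $p_*(z)$. The bundle $\cL_1$ is trivial where $x$ is outside the support of $\cO/I_0$. The complement of this locus has codimension two in $X^{[n]}\times D$, so $p_*(z)=0$. Thus $A$ kills the polynomials of degree zero. As it commutes with $y$, it vanishes.

\subsection{Proof of Theorem \ref{thm:op}}

We prove $z_1=\xi_{1,k}$ by induction on $k$. Let $k\geq2$. By (\ref{eq:lin}) and Lemmas \ref{lem:rot} and \ref{lem:hecke},
\[
 z_1y_k=y_k\tau z_2\tau^{-1}=y_k\bigl((\tau s_1)z_1(\tau s_1)^{-1}-\Delta_{1k}s_{1k}\bigr).
\]
The permutation $\tau s_1$ fixes $1$. It is therefore a product of $s_2,\ldots,s_{k-1}$, and it commutes with $z_1$. Hence
\[
 [z_1,y_k]=-y_k\Delta_{1k}s_{1k}.
\]
On the other hand, $[\theta_{1k},y_k]$ sends $y_1^ay_k^b$ to $y_1^by_k^{a+1}$. Exchanging the first and last factors of $D^k$ has no effect after multiplication by $\Delta_{1k}$. The other terms of $\xi_{1,k}$ commute with $y_k$. So we also have $[\xi_{1,k},y_k]=-y_k\Delta_{1k}s_{1k}$, and $z_1-\xi_{1,k}$ commutes with $y_k$.

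On the polynomials without $y_k$ we have $\theta_{1k}=0$. There we also have $z_1=\xi_{1,k-1}$, by Lemma \ref{lem:pi} and the induction hypothesis with $T$ replaced by $D\times T$. Hence $z_1=\xi_{1,k}$ on all of $\FF_k$. Since $\sigma\xi_{i,k}\sigma^{-1}=\xi_{\sigma(i),k}$, Lemma \ref{lem:hecke} gives (\ref{eq:z}) by induction on $i$.

Let $R_k$ be the operator $G_0(a)-G^X(a)$ on $\FF_k$. It commutes with $\fS_k$, and $R_0=0$. We have $\tau z_1\tau^{-1}=\xi_{k,k}$. So (\ref{eq:lin}) and Lemma \ref{lem:rot} give
\[
 R_ky_k=y_k\bigl(R_k+x_k^*a\cdot\exp\xi_{k,k}\bigr).
\]
If $F$ does not involve $y_k$, then $R_kF=R_{k-1}F$ by Lemma \ref{lem:pi}. Therefore
\[
 R_k(y_k^bF)=y_k^bR_{k-1}F+\sum_{r=1}^by_k^r\cdot x_k^*a\cdot\exp(\xi_{k,k})\,y_k^{b-r}F .
\]
Induction on $k$ gives (\ref{eq:G}).
\qed

\subsection{Proof of Corollary \ref{cor:d}}

Put $\epsilon_j=1$ if $j\leq k_1+\cdots+k_\alpha$, and $\epsilon_j=0$ otherwise. Theorem \ref{thm:op} gives
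\[
 \pi^*\fd_\alpha=\fd^X+\sum_j\sum_{r\geq1}y_j^r\xi_{j,j}y_j^{-r}+\sum_j\epsilon_jz_j .
\]
Consider first the terms coming from $L_j$. Their entry from $y_j^a$ to $y_j^{a'}$ is $(\min(a,a')+\epsilon_j)\fp^{(j)}_{a-a'}$ if $a\neq a'$, and $\binom{a+\epsilon_j}{2}x_j^*K$ if $a=a'$.

Next let $i<j$ and $a+b=a'+b'$. The entry of the remaining terms from $y_i^ay_j^b$ to $y_i^{a'}y_j^{b'}$ is $-\Delta_{ij}$ times
\[
 \#\{r\mid1\leq r\leq\min(b,b'),\ b'-r<a\}+\epsilon_i\cdot1_{a'<b}+\epsilon_j\cdot1_{b'\leq a}.
\]
If $a'<b$, then $a<b'$ and this number is $\min(a,a')+\epsilon_i$. Otherwise $b\leq a'$ and $b'\leq a$, and the number is $\min(b,b')+\epsilon_j$. Since $0\leq\epsilon_i-\epsilon_j\leq1$, in both cases it equals
\[
 \min(a+\epsilon_i,\ a'+\epsilon_i,\ b+\epsilon_j,\ b'+\epsilon_j).
\]
Now apply $\pi_*$, and use (\ref{eq:pi}) and the relation $[\fa_{-u}(\gamma),\fa_u(\gamma')]=\int_D\gamma\gamma'$ for $u\in C_+$. The terms with one index $j$ give the quadratic and cubic sums. The terms with two indices give the quartic sum, in which each unordered pair occurs twice.
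\qed

\subsection{Proof of Corollary \ref{cor:c}}

Put $E=\sum_nc(\cN^{[n]})$ and $\nu_j=x_j^*c(\cN)$. The class to be computed is $\prod_j(\nu_j+z_j)\cdot E$. Lehn \cite[Theorem 4.6]{L} proved that
\[
 E=\exp\Bigl(\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\fq_{re_0}(c(\cN))\Bigr)1 .
\]
Hence $\fp^{(j)}_{-r}E=(-1)^r\nu_jE$ for $r>0$.

Let $F=\gamma\prod_{i<j}(1+y_i)^{-1}E$ with $\gamma\in H^*(D^k,\QQ)$. Then $(\nu_j+L_j)F=\nu_j(1+y_j)^{-1}F$. For $i>j$ we have $\theta_{ji}F=0$. For $i<j$ we have $\Delta_{ij}(\theta_{ji}+s_{ij})F=\Delta_{ij}(1+y_j)^{-1}F$. So (\ref{eq:z}) gives
\[
 (\nu_j+z_j)F=\frac{\nu_j-\sum_{i<j}\Delta_{ij}}{1+y_j}\,F .
\]
Apply this for $j=1,\ldots,k$ in turn.
\qed

\section{The cup product}

In this section we prove Theorem \ref{thm:ring}. All cohomology is singular with rational coefficients.

\subsection{The residue formula}

The factor indexed by $s$ in (\ref{eq:res}) is a Laurent series in $t_s^{-1}$. Its coefficients are polynomials in the $t_{s'}$ with $s'\succ s$. So the iterated residue is well defined and is a polynomial in the $z_j$. By the K\"unneth formula and Poincar\'e duality on $X$, the Chern classes of $(\id,x_s)^*\cI_0$ are polynomials in the components of the $G_0(a)$ over $H^*(D^k)$. This proves the last sentence of (1).

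We prove (\ref{eq:res}) by induction on $k+\sum m_j$, allowing $f$ to have coefficients in $H^*(D^k\times T)$. For $k=0$ there is nothing to prove.

Suppose that $m_k=0$. Then $t_{(k,0)}$ does not occur in the formula. By Lemma \ref{lem:pi}, both sides are pulled back by $p$ from the formula for $(m_1,\ldots,m_{k-1})$ with parameter space $D\times T$.

Suppose that $m_k>0$, and put $m'=(m_k-1,m_1,\ldots,m_{k-1})$. By Lemma \ref{lem:rot} we have $y^mf=\varphi(y^{m'}\tau^{-1}f)$. The rule
\[
 (1,h)\mapsto(k,h+1),\qquad(j+1,h)\mapsto(j,h)
\]
is an order preserving bijection from the set $\overline\Theta$ for $m'$ to $\overline\Theta\setminus\{(k,0)\}$ for $m$. It sends $(1,0)$ to $s_0=(k,1)$, the largest element of $\Theta$.

On the source of $\varphi$ we have $z_{j+1}=q^*z_j$ and, in $K$-theory, $\cI_0=q^*\cI_0+\cK_1$. Hence
\[
 G_0(a)=q^*G_0(a)-x_1^*a\cdot e^{z_1},\qquad
 (\id,x_s)^*\cI_0=(\id,x_s)^*q^*\cI_0+\bigl(1-x_s^*\cO(-D)\bigr)\cL_1O_{ss_0}.
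\]
The second equality comes from the Koszul resolutions of $\Delta\subset D^2$ and of $D\subset X$.

By the induction hypothesis, it follows that $y^{m'}\tau^{-1}f=g(z_1)$. Here $g(t_{s_0})\in H^*(S)[t_{s_0}]$ is the right hand side of (\ref{eq:res}) with the factor and the residue indexed by $s_0$ omitted. Moreover
\[
 F_{s_0}=(\id,x_k)^*\cI_0-\sum_{j<k}\cL_j\bigl(1-\cO(-\Delta_{jk})\bigr)=\cF .
\]
So (\ref{eq:onestep}) supplies exactly the omitted factor and residue.
\qed

\subsection{The generators}

Let $A_0\subset H^*(P_{n,k})$ be the subring generated by the components of the $G_0(a)$. By (\ref{eq:res}), the evaluation map
\[
 \mathcal R=A_0\otimes\bigl(H^*(D)[z]\bigr)^{\otimes k}\longrightarrow H^*(P_{n,k})
\]
is surjective. Filter $\mathcal R$ by the total degree in the variables $z_j$, and give the target the image filtration.

Each $s_i$ fixes $1$, permutes the factors of $H^*(D^k)$, and commutes with $A_0$, with $z_i+z_{i+1}$ and with the other $z_j$. By Lemma \ref{lem:hecke}, $\fS_k$ therefore preserves the filtration, and the evaluation map is equivariant on the associated graded spaces.

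For a graded commutative $\QQ$-algebra $R$, the symmetric tensors in $R^{\otimes h}$ are generated as an algebra by the elements $\sum_j1\otimes\cdots\otimes b\otimes\cdots\otimes1$ with $b\in R$. By (\ref{eq:piG}), the image $A$ of $\mathcal R^{\fS_v}$ is thus the subring generated by the pull-backs of the tautological classes of $X^{[v]}$.

By Lemma \ref{lem:pi}, $\pi^*$ identifies $H^*(X^{[v]})$ with the $\fS_v$-invariants of $H^*(P_{n,k})$. Take an invariant class in the $d$-th step of the filtration. By averaging a lift to $\mathcal R$, we see that it differs from an element of $A$ by an invariant class in the $(d-1)$-th step. Induction on $d$ shows that it lies in $A$. This proves (2).
\qed

\section{The derived category}

We use the following case of \cite[Theorem 1.2]{Td}. Let $P'$ be smooth and quasi-projective. Let $\cF$ be a coherent sheaf on $P'\times D$ of rank one and homological dimension at most one, and put $\mathcal H=\cExt^1(\cF,\cO)$. Then $\Quot(\cF,d)$ and $\Quot(\mathcal H,j)$ have quasi-smooth derived enhancements of virtual dimensions $\dim P'+d$ and $\dim P'-j$. For these enhancements, $D^b(\Quot(\cF,d))$ has a semiorthogonal decomposition with components $D^b(D^{(d-j)}\times\Quot(\mathcal H,j))$, where $0\leq j\leq d$.

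\medskip
\noindent{\bf Proof of Theorem \ref{thm:sod}}\hspace{.1in}
We use induction on $n+\ell$, the case $\ell=0$ being trivial. Apply Toda's theorem to the sheaf $\cF$ of Lemma \ref{lem:quot} with $d=k_\ell$. By that lemma and (F1), all the Quot schemes have their virtual dimensions, so the enhancements are classical. Thus $D^b(X^{[n;k_1,\ldots,k_\ell]})$ has a semiorthogonal decomposition with components
\[
 D^b\bigl(D^{(k_\ell-j)}\times X^{[n-j;j,k_1,\ldots,k_{\ell-1}]}\bigr),\qquad0\leq j\leq\min(n,k_\ell).
\]
For $j=0$ we delete the empty step. The induction hypothesis then applies to the second factor for every $j$. A semiorthogonal decomposition for a smooth projective variety induces one for its product with $D^{(k_\ell-j)}$ \cite{K}. So we obtain the components $D^b(D^{(k_\ell-j)}\times M_{\eta'})$ with $v(\eta')=(n-j;j,k_1,\ldots,k_{\ell-1})$.

To $(j,\eta')$ attach the index $\eta$ with the same Hilbert scheme factor and with
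\[
 \eta_{e_\ell}=k_\ell-j,\qquad
 \eta_{(m+1)e_0+e_\ell}=\eta'_{me_0+e_1},\qquad
 \eta_{me_0+e_\alpha}=\eta'_{me_0+e_{\alpha+1}}\quad(0<\alpha<\ell).
\]
This is a bijection onto the set of $\eta$ with $v(\eta)=v$, and $M_\eta=D^{(k_\ell-j)}\times M_{\eta'}$.
\qed

\end{document}
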